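# Set mappings with no uncountable free sets on arbitrarily large cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assume GCH and let $\kappa$ be any uncountable cardinal. We force, preserving all cofinalities, a set mapping from the four-tuples of $\kappa$ into $\kappa$ with no uncountable free set. We also force a finite-valued set mapping on all finite subsets of $\kappa$ with no infinite free set. For pairs, infinite free sets can be excluded on $\aleph_\omega$, and uncountable ones on $\aleph_{\omega_1}$.

&nbsp;

A *set mapping* is a function $f:[\kappa]^k\to[\kappa]^{<\tau}$ such that $f(u)$ is always disjoint from $u$. A set $X\subseteq\kappa$ is *free* if it meets none of the sets $f(u)$ with $u\in[X]^k$. We use the same words for functions defined on all of $[\kappa]^{<\omega}$.

For $k\ge2$ there are two classical sources of free sets. The theorem of Kuratowski and Sierpiński (see [4]) gives a free set of size $k+1$ when $\kappa\ge\tau^{+k}$. It uses nothing but the position of $\kappa$ among the alephs, and it implies that finite-valued set mappings on $\aleph_\omega$ have free sets of all finite sizes. The theorem of Erdős and Hajnal ([3], [4]) gives more, but depends on cardinal arithmetic: under GCH every finite-valued set mapping on $[\aleph_k]^k$ has an uncountable free set. Can the assumption on cardinal arithmetic be replaced by the assumption that $\kappa$ is a sufficiently large aleph?

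Solving a problem of Hajnal and Máté [6], Komjáth [8] forced a finite-valued set mapping on $[\omega_2]^2$ without infinite free sets. Komjáth and Shelah [9] did the same for each $\omega_n$, and for four-tuples they even obtained a finite bound on the size of free sets. That bound was lowered by Mohsenipour and Shelah [10], and Gillibert and Wehrung [5] proved positive results on finite free sets. The constructions of [9] and [10] begin with large values and reduce their size by one cardinal at a time. They therefore apply only below $\aleph_\omega$.

Further up, negative results were known for tuples of unbounded length. In $L$, each cardinal below the first $\omega$-Erdős cardinal carries a finite-valued set mapping on its finite subsets with no infinite free set (see [2]). Koepke [7] showed that the nonexistence of such a mapping on $\aleph_\omega$ is equiconsistent with a measurable cardinal. Since GCH holds in $L$, that model has no analogous examples for tuples of a fixed length.

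Theorem 1 answers the question above for all $k\ge4$: no aleph is large enough. There is no restriction on $\kappa$, which may for instance be measurable in the ground model. The same forcing destroys the free subset property of $\kappa$. Theorem 2 takes the result of [9] on pairs to $\aleph_\omega$ and, for uncountable free sets, to $\aleph_{\omega_1}$. Corollary 3 reduces the values to single points. We do not know whether four can be lowered to three or two in Theorem 1, or whether infinite free sets can be excluded for pairs on $\aleph_{\omega+1}$.

The forcing reduces the values at all regular cardinals simultaneously. Conditions with a component for each regular cardinal, and the outline of the proof that they preserve cardinals, go back to Baumgartner [1]. From [9] we take the amalgamation that makes new values as large as possible, and the inclusion of rank functions in the conditions. Requirement (3) below is related to the generation of set mappings by functions of pairs in [10]. The main new device is the notion of a *marking*. On any set of size $\aleph_1$, it makes each point responsible for only finitely many of the cardinals at which values are reduced, so that Ramsey's theorem can be applied.

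**Notation and Definitions.** We write $[S]^k$ and $[S]^{<\tau}$ for the families of subsets of $S$ of size $k$ and of size less than $\tau$. The $\alpha$-th cardinal successor of $\tau$ is $\tau^{+\alpha}$. Regular cardinals are infinite, and $\tau=\omega$ is allowed throughout. The letters $t,u,v,w$ denote finite sets of ordinals. In forcing, $q\le p$ means that $q$ is the stronger condition.

&nbsp;

**Theorem 1.** (GCH) *Let $\tau$ be regular and let $\kappa>\tau$ be any cardinal. There is a notion of forcing which preserves cofinalities, adds no sequences of ordinals of length less than $\tau$, and adds a set mapping $f:[\kappa]^{<\omega}\to[\kappa]^{<\tau}$ such that*

(a) *$f$ has no infinite free set;*

(b) *for $4\le k<\omega$, the restriction of $f$ to $[\kappa]^k$ has no uncountable free set.*

**Proof.** A *level* is a regular cardinal $\nu$ with $\tau\le\nu\le\kappa^+$. The letters $\lambda,\mu,\nu$ range over levels. Put
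$$c_\nu=\sup\{\mu:\mu<\nu,\ \mu<\tau^{+\omega_1}\},$$
so $c_\tau=0$. These ordinals are nondecreasing in $\nu$, and $c_\nu<\nu$, $c_\nu\le\kappa$. They are included only for the sake of Theorem 2.

A *system* consists of sets $s_\nu$ and functions $F_\nu$, one of each for every level, with the following properties.

(1) $s_\nu\in[\kappa]^{<\nu}$, $s_\mu\subseteq s_\nu$ for $\mu<\nu$, and $s_{\kappa^+}=\kappa$.

(2) $F_\nu$ is defined on $[s_\nu]^{<\omega}$, $c_\nu\subseteq F_\nu(u)\subseteq s_\nu$, and $F_{\kappa^+}(u)=\kappa$. If $\mu\le\nu$ and $u\subseteq v$, then $F_\mu(u)\subseteq F_\nu(v)$ whenever both are defined.

For $\nu>\tau$ let $s_{<\nu}=\bigcup_{\mu<\nu}s_\mu$, and for $u\subseteq s_{<\nu}$ let
$$D_\nu(u)=F_\nu(u)\setminus\bigcup\{F_\mu(u):\mu<\nu,\ u\subseteq s_\mu\}.$$
These are the points that leave the value at $u$ when we go below $\nu$. The next three notions also refer to levels $\nu>\tau$.

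A *$\nu$-edge* is a subset of $s_{<\nu}$ of the form $u\cup\{x\}$ with $x\in D_\nu(u)$.

A *marking* is a sequence of sets $W_\nu\subseteq s_{<\nu}$ such that $W_\nu$ meets every $\nu$-edge, and every ordinal belongs to only finitely many $W_\nu$.

A *$\nu$-ladder* is a sequence $\langle(x_k,u_k):k\le n\rangle$ of points and finite subsets of $s_{<\nu}$ such that $x_k<x_{k+1}$ and $x_{k+1}\in u_k$ for $k<n$, and, for some levels $\nu=\nu_0\le\nu_1\le\dots\le\nu_n$,
$$x_k\in D_{\nu_k}(u_k\cup\dots\cup u_l)\qquad(k\le l\le n).$$
The sets $D_\mu(u)$ are disjoint for different $\mu$, so $(x_k,u_k)$ determines $\nu_k$.

Let $\nu^-=\mu$ if $\nu=\mu^+$ for a level $\mu$, and $\nu^-=\nu$ otherwise. Then $\nu^-$ is regular and $|s_{<\nu}|<\nu^-$. Hence there are fewer than $\nu^-$ $\nu$-ladders. This is true for $\nu^-=\omega$ as well, because the points $x_k$ increase.

A *condition* is a system together with functions $r_\nu$, for $\nu>\tau$, satisfying three more requirements.

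(3) If $v,w\subseteq s_{<\nu}$, $|w|\ge2$, and $x\in D_\nu(v\cup t)$ for every $t\in[w]^2$, then $x\in D_\nu(v\cup w)$.

(4) $r_\nu$ maps the $\nu$-ladders into $\nu^-$, and $r_\nu(\sigma')<r_\nu(\sigma)$ when $\sigma$ is a proper initial segment of $\sigma'$.

(5) The system has a marking.

No particular marking is part of the condition. Conditions exist: take $s_\nu=c_\nu$ for $\nu\le\kappa$ and $F_\nu(u)=s_\nu$ throughout. Then $D_\nu(u)=s_\nu\setminus s_{<\nu}$, and there are no edges or ladders.

We attach superscripts to the components of a condition when necessary. Say that $q$ *includes* $p$ if every component of $q$ contains the corresponding component of $p$, functions being regarded as sets of pairs. The following consequence of (2) will be used throughout. If a system $q$ includes a system $p$, then $D^q_\nu(u)=D^p_\nu(u)$ for $u\subseteq s^p_{<\nu}$. Therefore the $\nu$-edges and $\nu$-ladders of $q$ that lie in $s^p_{<\nu}$ are exactly those of $p$. In this situation a marking $W'$ of $q$ *extends* a marking $W$ of $p$ if
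$$W'_\nu\cap s^p_{<\nu}=W_\nu\quad\text{for all }\nu>\tau.$$

Let $P$ be the set of conditions. Put $q\le p$ if $q$ includes $p$ and *every* marking of $p$ extends to a marking of $q$. This is a partial order. For $\lambda\le\kappa$, write $q\le_\lambda p$ if $q\le p$ and $s^q_\nu=s^p_\nu$ for all $\nu\le\lambda$. A decreasing sequence of conditions is *continuous* if each term with a limit index is the componentwise union of the earlier terms.

**Claim 1.** *Let $\langle p_\xi:\xi<\delta\rangle$ be a continuous decreasing sequence of limit length, with componentwise union $p_\delta$. If $|s_\nu^{p_\delta}|<\nu$ for all $\nu$, then $p_\delta$ is a condition below every $p_\xi$.*

**Proof of Claim.** Requirements (1)–(4) pass to the union. Fix $\xi<\delta$ and a marking $W^\xi$ of $p_\xi$. We choose markings $W^\eta$ of $p_\eta$ for $\xi<\eta\le\delta$, each extending the earlier ones. At successor steps we use the definition of $\le$.

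At a limit $\eta$ take unions. Each edge of $p_\eta$ is an edge of an earlier condition, so it is met. Given an ordinal $y<\kappa$, the least $\nu$ with $y\in s_\nu^{p_\zeta}$ is a nonincreasing function of $\zeta<\eta$. It is therefore constant from some $\zeta_0\ge\xi$ on. From then on the set $\{\nu:y\in s_{<\nu}^{p_\zeta}\}$ does not change, and so neither does $\{\nu:y\in W^\zeta_\nu\}$. Thus $y$ belongs to only finitely many $W^\eta_\nu$. ∎

The next claim is used both to add points and to amalgamate conditions.

**Claim 2.** *Let $p^0,p^1$ be conditions such that all the unions $F^0_\nu\cup F^1_\nu$ and $r^0_\nu\cup r^1_\nu$ are functions. Assume that for each $\nu>\tau$ either $s^0_{<\nu}\subseteq s^1_{<\nu}$, or*
$$F^0_\nu(u)\cap s^0_{<\nu}=F^0_\nu(u)\cap s^1_{<\nu}\quad\text{for all }u\subseteq s^0_{<\nu}\cap s^1_{<\nu}.\tag{6}$$
*Let the sets $s_\nu\supseteq s^0_\nu\cup s^1_\nu$ satisfy* (1). *Then there are $F_\nu\supseteq F^0_\nu\cup F^1_\nu$ and $r_\nu\supseteq r^0_\nu\cup r^1_\nu$ satisfying* (2)–(4) *and*

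(7) *if $u\cup\{x\}\subseteq s_{<\nu}$ and $x\in D_\nu(u)$, then $u\subseteq s^0_{<\nu}$ or $u\subseteq s^1_{<\nu}$.*

**Proof of Claim.** Put $F^*_\nu=F^0_\nu\cup F^1_\nu$. These functions are monotone in the sense of (2). Indeed, if $\mu\le\nu$, $u\subseteq v$, $u\subseteq s^i_\mu$ and $v\subseteq s^j_\nu$, then
$$F^i_\mu(u)\subseteq F^i_\nu(u)=F^j_\nu(u)\subseteq F^j_\nu(v).$$
Let $m(u)$ be the least level $\mu$ at which $F^*_\mu(u)$ is defined. For $u\subseteq s_\nu$ set
$$F_\nu(u)=s_\nu\cap F^*_{\max(\nu,m(u))}(u).$$
This extends $F^*_\nu$. It satisfies (2), since $m(u)\le m(v)$ for $u\subseteq v$, and $c_\nu\subseteq F^0_\nu(\emptyset)\subseteq s_\nu$.

To prove (7), choose $\mu<\nu$ with $u\cup\{x\}\subseteq s_\mu$. If $m(u)\ge\nu$, then $F_\mu(u)=s_\mu\cap F_\nu(u)$, which contains $x$. This contradicts $x\in D_\nu(u)$. So $m(u)<\nu$, as required.

Let $x,v,w$ be as in the hypothesis of (3). By monotonicity $x\in F_\nu(v\cup w)$. If $x\notin s_{<\nu}$, this already gives $x\in D_\nu(v\cup w)$. Otherwise (7) puts each $v\cup t$ inside $s^0_{<\nu}$ or inside $s^1_{<\nu}$. Any two points of $v\cup w$ lie together in some $v\cup t$. Hence $v\cup w$ cannot have both a point outside $s^0_{<\nu}$ and a point outside $s^1_{<\nu}$. It is contained in one $s^i_{<\nu}$, and we apply (3) in $p^i$.

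It remains to define $r_\nu$. Call a $\nu$-ladder *old* if it is a $\nu$-ladder of $p^0$ or of $p^1$, and *new* otherwise. Let $\sigma=\langle(x_k,u_k):k\le n\rangle$ be any $\nu$-ladder. By (7) there is $i$ with
$$u_0\cup\dots\cup u_n\subseteq s^i_{<\nu}.\tag{8}$$
This union contains $x_1,\dots,x_n$.

We check that $\sigma$ is old if and only if its initial segment of length one is old. Only the “if” part needs proof, so suppose $u_0\cup\{x_0\}\subseteq s^j_{<\nu}$. If $i=j$, or if $s^0_{<\nu}\subseteq s^1_{<\nu}$, then $\sigma$ is old by (8). In the remaining case (6) applies to $u_0$ and gives $x_0\in s^i_{<\nu}$, so again $\sigma$ is old. Thus an old and a new ladder are never initial segments of one another. On the old ladders we use $r^0_\nu\cup r^1_\nu$, which satisfies (4).

There is no infinite sequence $\langle(x_k,u_k):k<\omega\rangle$ all of whose nonempty finite initial segments are $\nu$-ladders. For such a sequence, one $i$ would satisfy (8) for every $n$. The sequences $\langle(x_k,u_k):1\le k\le n\rangle$ would then be $\nu_1$-ladders of $p^i$, and their values under $r^i_{\nu_1}$ would decrease forever. So on new ladders we may define recursively
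$$r_\nu(\sigma)=\sup\{r_\nu(\sigma')+1:\sigma'\text{ is a }\nu\text{-ladder properly extending }\sigma\}.$$
All these values are below $\nu^-$, since $\nu^-$ is regular and exceeds the number of $\nu$-ladders. ∎

**Claim 3.** *If $A\in[\kappa]^{<\lambda}$, then the conditions with $A\subseteq s_\lambda$ are dense.*

**Proof of Claim.** Given $p$, add $A$ to $s^p_\nu$ for every $\nu\ge\lambda$, and apply Claim 2 with $p^0=p^1=p$. For a marking $W$ of $p$ let
$$W'_\nu=W_\nu\cup\bigl(s_{<\nu}\cap(s^p_\nu\setminus s^p_{<\nu})\bigr).$$
Each ordinal is added at no more than one level, and $W'_\nu\cap s^p_{<\nu}=W_\nu$. Consider a $\nu$-edge $u\cup\{x\}$ with $x\in D_\nu(u)$. By (7), $u\subseteq s^p_{<\nu}$, and so $x\in s^p_\nu$. Either $x\in s^p_{<\nu}$ and the edge is met by $W_\nu$, or $x\in W'_\nu$. Hence $W'$ is a marking extending $W$, and we have a condition below $p$. ∎

**Claim 4.** *Let $\lambda\le\kappa$ and $q\le p$. There is $p'\le_\lambda p$ which has the same $s_\nu,F_\nu$ as $q$ for $\nu>\lambda$, and the same $r_\nu$ as $q$ for $\nu>\lambda^+$.*

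**Proof of Claim.** Take the remaining components from $p$. The resulting system includes that of $p$ and is included in that of $q$. Its set $s_{<\nu}$ is that of $p$ for $\nu\le\lambda^+$, and that of $q$ for $\nu>\lambda^+$. The same is therefore true of $D_\nu$, the $\nu$-edges and the $\nu$-ladders. This gives (3) and (4). Given a marking $W$ of $p$, extend it to a marking $W'$ of $q$. Using $W_\nu$ for $\nu\le\lambda^+$ and $W'_\nu$ for $\nu>\lambda^+$, we get a marking of $p'$ that extends $W$. ∎

**Claim 5.** *Let $\lambda\le\kappa$, and let $p$ force that $\dot\alpha$ is an ordinal. There are $p'\le_\lambda p$ and a set $A$ of size at most $\lambda$ such that $p'\Vdash\dot\alpha\in A$.*

**Proof of Claim.** Suppose not. We build a continuous $\le_\lambda$-decreasing sequence $\langle p_\xi:\xi<\lambda^+\rangle$, beginning with $p$ and using Claim 1 at limits. Given $p_\xi$, choose $q_\xi\le p_\xi$ forcing $\dot\alpha=\alpha_\xi$, where $\alpha_\xi$ differs from all earlier $\alpha_\zeta$. Obtain $p_{\xi+1}$ by applying Claim 4 to $q_\xi\le p_\xi$. The $q_\xi$ are pairwise incompatible. We shall nevertheless amalgamate two of them.

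Since $\lambda^{<\lambda}=\lambda$, we can keep $\lambda^+$ indices for which the sets $s^{q_\xi}_\lambda$ form a $\Delta$-system, with root $a$. The functions $F^{q_\xi}_{\lambda^+}$ increase with $\xi$. So
$$B=\bigcup\{F^{q_\xi}_{\lambda^+}(u):u\in[a]^{<\omega}\}$$
is the same for all these indices, and $|B|\le\lambda$. After discarding at most $\lambda$ indices we have $B\cap s^{q_\xi}_\lambda\subseteq a$.

Enumerate each $s^{q_\xi}_\lambda$ without repetitions, starting with a fixed enumeration of $a$. In terms of this enumeration, record the following information about $q_\xi$:

- the length of the enumeration;
- for each point $x$, the least $\nu$ with $x\in s_\nu$;
- for each $x$ and $u$, the least $\nu\le\lambda$, if there is one, with $u\subseteq s_\nu$ and $x\in F_\nu(u)$;
- the $\nu$-ladders lying in $a$ with $\nu\le\lambda^+$, together with their levels and their values under $r_\nu$.

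This amounts to fewer than $\lambda$ entries, each with at most $\lambda$ possible values. Here we use that $\nu^-\le\lambda$ for $\nu\le\lambda^+$. So there are at most $\lambda$ records, and two indices $\xi<\eta$ have the same record.

Put $p^0=q_\xi$ and $p^1=q_\eta$. There is a bijection between $s^0_\lambda$ and $s^1_\lambda$ which fixes $a$ pointwise and matches the components $s_\nu,F_\nu$ for all $\nu\le\lambda$.

We verify the hypotheses of Claim 2. For $\nu>\lambda$ we have $F^0_\nu\subseteq F^1_\nu$. For $\nu\le\lambda$, a set $u$ in the domain of both $F^0_\nu$ and $F^1_\nu$ is contained in $a$. Then $F^i_\nu(u)\subseteq B\cap s^i_\lambda\subseteq a$, and the bijection shows that the two values agree. For $\nu>\lambda^+$ we have $r^0_\nu\subseteq r^1_\nu$ and $s^0_{<\nu}\subseteq s^1_{<\nu}$. For $\nu\le\lambda^+$, the common $\nu$-ladders lie in $a$, so $r^0_\nu$ and $r^1_\nu$ agree on them. Also (6) holds at these levels, because $B\cap s^0_{<\nu}=B\cap s^1_{<\nu}$.

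Let $q$ be the result of Claim 2 for $s_\nu=s^0_\nu\cup s^1_\nu$. Fix $i<2$ and a marking $W$ of $p^i$. We extend $W$ to a marking $W'$ of $q$, treating three ranges of levels. Let $\pi:s^i_\lambda\to s^{1-i}_\lambda$ be the bijection above.

For $\tau<\nu\le\lambda$ put $W'_\nu=W_\nu\cup\pi[W_\nu]$. As $\pi$ fixes the root, $W'_\nu\cap s^i_{<\nu}=W_\nu$. Let $u\cup\{x\}$ be a $\nu$-edge of $q$ with $x\in D_\nu(u)$. By (7), $u\subseteq s^j_{<\nu}$ for some $j$, so $x\in s^j_\nu$. If $x\in s^{1-j}_{<\nu}$, then $x\in a$, and hence $x\in s^j_{<\nu}$ too. So in every case this is an edge of $p^j$. Since $\pi$ maps the $\nu$-edges of $p^i$ onto those of $p^{1-i}$, the edge is met by $W'_\nu$.

For $\nu=\lambda^+$ put $W'_\nu=W_\nu\cup(s_\lambda\setminus s^i_\lambda)$. A $\nu$-edge either meets the added set or is an edge of $p^i$.

For $\nu>\lambda^+$, the set $s_{<\nu}$ and the $\nu$-edges of $q$ are those of $p^1$. If $i=1$, keep $W_\nu$. If $i=0$, combine the part of $W$ above $\lambda^+$ with the part up to $\lambda^+$ of any marking of $p$. This is a marking of $p_{\xi+1}$. As $p^1=q_\eta\le p_{\xi+1}$, it extends to a marking of $p^1$, from which we take $W'_\nu$ for $\nu>\lambda^+$.

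In each of the three ranges an ordinal belongs to only finitely many $W'_\nu$. So $W'$ is a marking extending $W$. Thus $q$ is a condition below both $q_\xi$ and $q_\eta$, a contradiction. ∎

**Claim 6.** *$P$ adds no sequences of ordinals of length less than $\tau$. If $\theta\ge\tau$ is regular, then the range of each $\theta$-sequence of ordinals in the extension is contained in a ground model set of size $\theta$. Consequently $P$ preserves cofinalities.*

**Proof of Claim.** For the first assertion, decide the terms one after another along a continuous decreasing sequence, and use Claim 1. For the second, if $\theta\le\kappa$, apply Claim 5 to each term along a continuous $\le_\theta$-decreasing sequence of length $\theta$, and use Claim 1 again. If $\theta>\kappa$, it is enough to note that $|P|\le(\kappa^+)^\kappa=\kappa^+$. These two assertions prevent a regular cardinal from acquiring a smaller cofinality. ∎

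Let $G\subseteq P$ be generic, and work in $V[G]$. By Claim 3, the functions $F_\nu=\bigcup_{p\in G}F^p_\nu$ are defined on all of $[\kappa]^{<\omega}$. The values of $F_\nu$ have size less than $\nu$. Define
$$f(u)=F_\tau(u)\setminus u,\qquad d(x,u)=\min\{\nu:x\in F_\nu(u)\}.$$
For $x\notin u$, then, $x\notin f(u)$ means that $d(x,u)>\tau$. If $p\in G$, $\nu>\tau$ and $u\subseteq s^p_{<\nu}$, then $d(x,u)=\nu$ is equivalent to $x\in D^p_\nu(u)$. The function $d$ has the following properties.

(A) If $u\subseteq v$, then $d(x,v)\le d(x,u)$.

(B) If $|w|\ge2$ and $d(x,v\cup t)=\nu>\tau$ for all $t\in[w]^2$, then $d(x,v\cup w)=\nu$.

(C) For each $X\subseteq\kappa$ of size $\aleph_1$ there are finite sets of levels $L(y)$, for $y\in X$, such that
$$d(x,u)\in\bigcup\{L(y):y\in u\cup\{x\}\}\quad\text{whenever }u\cup\{x\}\subseteq X.$$

Properties (A) and (B) come from (2) and (3). For (C), Claims 6 and 3 give $p\in G$ with $X\subseteq s^p_{\tau^{++}}$. Choose a marking $W$ of $p$ and let
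$$L(y)=\{\tau,\tau^+,\tau^{++}\}\cup\{\nu:y\in W_\nu\}.$$
If $d(x,u)=\nu>\tau^{++}$, then $u\cup\{x\}$ is a $\nu$-edge of $p$, so it meets $W_\nu$. This proves (C).

Say that $x$ is *independent* of a set $Z$ if $d(x,w)>\tau$ for all finite $w\subseteq Z$.

**Claim 7.** *There is no sequence $x_0<x_1<\cdots$ in $\kappa$ in which every term is independent of the set of later terms.*

**Proof of Claim.** Suppose there is. Let $\nu_i>\tau$ be the least value of $d(x_i,w)$ for finite $w\subseteq\{x_j:j>i\}$, and let $w_i$ attain it. Every infinite sequence of ordinals has an infinite nondecreasing subsequence. So we can choose $i_0<i_1<\cdots$ such that $\nu_{i_0}\le\nu_{i_1}\le\cdots$ and $w_{i_k}$ is contained in
$$u_k=\{x_j:i_k<j\le i_{k+1}\}.$$
By (A) and minimality, $d(x_{i_k},u_k\cup\dots\cup u_l)=\nu_{i_k}$ for all $k\le l$. Hence each $\langle(x_{i_k},u_k):k\le n\rangle$ is a $\nu_{i_0}$-ladder of some condition in $G$. The function $\bigcup_{p\in G}r^p_{\nu_{i_0}}$ sends these ladders to an infinite decreasing sequence of ordinals, which is absurd. ∎

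Part (a) of the theorem follows at once from Claim 7.

**Claim 8.** *The restriction of $f$ to $[\kappa]^4$ has no uncountable free set.*

**Proof of Claim.** Let $X$ be a free set of size $\aleph_1$, and take $L$ as in (C). Choose $x_0<x_1<\cdots$ in $X$ for which the sets $L(x_i)$ all have the same size $n$. Color $i_0<i_1<i_2<i_3<i_4$ by a pair $(e,l)$, with $e\le4$ and $1\le l\le n$, such that $d(x_{i_0},\{x_{i_1},\dots,x_{i_4}\})$ is the $l$-th element of $L(x_{i_e})$. By Ramsey's theorem we may assume that the color is constant. Writing $\nu_i$ for the $l$-th element of $L(x_i)$, we have
$$d(x_{i_0},\{x_{i_1},x_{i_2},x_{i_3},x_{i_4}\})=\nu_{i_e}>\tau\qquad(i_0<\dots<i_4).\tag{9}$$

Fix $i$ and a finite $w\subseteq\{x_j:j\ge i+3\}$ with $|w|\ge2$. If $e\le2$, let $v=\{x_{i+1},x_{i+2}\}$. If $e\ge3$, let $v$ consist of two terms of the sequence above $w$. In either case, as $t$ ranges over $[w]^2$, the point in position $e$ of $\{x_i\}\cup v\cup t$ stays the same. So by (9), $d(x_i,v\cup t)$ has a constant value $\nu>\tau$. By (A) and (B),
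$$d(x_i,w)\ge d(x_i,v\cup w)=\nu>\tau.$$
By (A), $d(x_i,w)>\tau$ also when $|w|<2$. Thus $x_i$ is independent of $\{x_j:j\ge i+3\}$, and the sequence $x_0,x_3,x_6,\dots$ contradicts Claim 7. ∎

Finally, by (A), an infinite set that is free for the restriction of $f$ to $[\kappa]^k$, where $k\ge4$, is free for the restriction to $[\kappa]^4$. This proves (b) and completes the proof of Theorem 1. ∎

&nbsp;

The same model gives results on shorter tuples. For $\tau=\omega$ and $n=1$, part (a) below yields a finite-valued set mapping on the pairs of $\aleph_\omega$ with no infinite free set.

**Theorem 2.** (GCH) *Let $\tau$ be regular. There is a cofinality preserving extension, with no new sequences of ordinals of length less than $\tau$, in which*

(a) *for each $1\le n<\omega$ there is a set mapping $[\tau^{+\omega\cdot n}]^{2n}\to[\tau^{+\omega\cdot n}]^{<\tau}$ with no infinite free set;*

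(b) *there is a set mapping $[\tau^{+\omega_1}]^2\to[\tau^{+\omega_1}]^{<\tau}$ with no uncountable free set.*

**Proof.** Use the model of Theorem 1 for $\kappa=\tau^{+\omega_1}$, with the same $f$ and $d$. The required mappings are restrictions of $f$, with values intersected with the underlying cardinal. Because $c_\nu\subseteq F_\nu(\emptyset)$, we have one more property.

(D) If $\mu<\kappa$ is a level and $x<\mu$, then $d(x,\emptyset)\le\mu^+$.

**Claim.** *No set $X\subseteq\kappa$ of order type $\omega$ has the following property: for every $x\in X$ and every infinite $Y\subseteq X$ above $x$, there is a finite $v\subseteq Y$ such that $d(x,v\cup t)$, for $t\in[Y\setminus v]^2$, takes only finitely many values, all greater than $\tau$.*

**Proof of Claim.** Suppose $X$ has this property. Given $x$, $Y$ and the corresponding $v$, Ramsey's theorem provides an infinite $Z\subseteq Y\setminus v$ on whose pairs $d(x,v\cup t)$ is constant. By (B) and (A), $x$ is independent of $Z$. Now begin with $Z_0=X$. Let $x_i=\min Z_i$, and choose an infinite $Z_{i+1}\subseteq Z_i\setminus\{x_i\}$ of which $x_i$ is independent. The points $x_i$ contradict Claim 7 of Theorem 1. ∎

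For (a), suppose $X\subseteq\tau^{+\omega\cdot n}$ has order type $\omega$ and is free for $2n$-tuples. Let $x\in X$, and let $Y\subseteq X$ be infinite and above $x$. Take the largest $m\le n$ for which some $v\in[Y]^{2m}$ satisfies
$$d(x,v)\le\tau^{+\omega\cdot(n-m)},$$
and fix such a $v$. The value $m=0$ qualifies by (D), and $m=n$ does not, since $X$ is free. So $m<n$. The cardinal $\tau^{+\omega\cdot(n-m)}$ is then singular, while $d(x,v)$ is regular. By (A) and the maximality of $m$, every $t\in[Y\setminus v]^2$ satisfies
$$\tau^{+\omega\cdot(n-m-1)}<d(x,v\cup t)\le d(x,v)<\tau^{+\omega\cdot(n-m)}.$$
Only finitely many cardinals lie between $\tau^{+\omega\cdot(n-m-1)}$ and $d(x,v)$. Thus $X$ has the property excluded by the Claim.

For (b), suppose $X_0\subseteq\kappa$ has size $\aleph_1$ and is free for pairs. Take $L$ as in (C). Given an uncountable $X_i$, let $x_i=\min X_i$. By (D), there are only countably many levels up to $d(x_i,\emptyset)$. So there is an uncountable $X_{i+1}\subseteq X_i\setminus\{x_i\}$ on which the finite set
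$$\{\nu\in L(y):\nu\le d(x_i,\emptyset)\}$$
has a constant value $K_i$. By (A) and (C), $d(x_i,t)\in L(x_i)\cup K_i$ for all $t\in[X_{i+1}]^2$. All these values exceed $\tau$, since $X_0$ is free. Hence $\{x_i:i<\omega\}$ has the property excluded by the Claim, with $v=\emptyset$. ∎

&nbsp;

To pass to one-point values we choose a point generically from each value, following the idea of Corollary 3 of [9].

**Corollary 3.** (GCH) *For every uncountable cardinal $\kappa$ there is a cofinality preserving extension with a set mapping $g:[\kappa]^4\to[\kappa]^1$ that has no uncountable free set. For $\kappa=\aleph_{\omega_1}$ the same holds with pairs in place of four-tuples.*

**Proof.** Let $k=4$ or $k=2$, respectively. By Theorem 1 or Theorem 2 with $\tau=\omega$, we may work in an extension with a set mapping $f:[\kappa]^k\to[\kappa]^{<\omega}$ that has no uncountable free set. Enlarging its values, we may assume they are nonempty. Let $Q$ consist of the finite partial functions $p$ on $[\kappa]^k$ with $p(u)\in f(u)$, ordered by reverse inclusion. This is a finite support product of finite posets, so it is c.c.c. The generic filter gives a total choice function $h$, and we let $g(u)=\{h(u)\}$.

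Suppose $p$ forces that $\dot X$ is an uncountable free set for $g$. For $\xi<\omega_1$, choose $p_\xi\le p$ and distinct ordinals $\alpha_\xi$ with $p_\xi\Vdash\alpha_\xi\in\dot X$. We may assume that the finite sets $\{\alpha_\xi\}\cup\bigcup\operatorname{dom}p_\xi$ form a $\Delta$-system with root $a$, that no $\alpha_\xi$ lies in $a$, and that all $p_\xi$ have the same restriction to $[a]^k$.

The set $\{\alpha_\xi:\xi<\omega_1\}$ is not free for $f$. So there are distinct $\xi_0,\dots,\xi_k$ with $\alpha_{\xi_0}\in f(u)$, where $u=\{\alpha_{\xi_1},\dots,\alpha_{\xi_k}\}$. The union $p_{\xi_0}\cup\dots\cup p_{\xi_k}$ is a condition. Since $k\ge2$, no member of the $\Delta$-system contains $u$, so this condition is not defined at $u$. Extend it by assigning the value $\alpha_{\xi_0}$ to $u$. The resulting condition forces that $\dot X$ is not free, a contradiction. ∎
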